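\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}

\title[The Generalized Margulis Lemma for Finsler Manifolds]{The Generalized Margulis Lemma for Finsler Manifolds with Weighted Ricci Curvature Bounded Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the generalized Margulis lemma for Finsler manifolds, reversible or not. If the weighted Ricci curvature $\Ric_N$ is bounded below on a unit ball and the uniformity constant is at most $\Lambda$, then the short loops generate a group with a nilpotent subgroup whose index and length are bounded in terms of $N$ and $\Lambda$. The Almost Splitting Theorem, which is false in this setting, is replaced by a shortening estimate for almost minimizing curves. We also show, by reversible examples of dimension eight, that the dependence on $\Lambda$ cannot be removed.
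\end{abstract}

\maketitle

\section{Introduction}

A Finsler measure space $(M^n,F,m)$ is a connected manifold of dimension $n\ge2$ with a smooth positive measure $m$ and a Finsler metric $F$. Thus $F$ is positively homogeneous, it is smooth and positive off the zero section, and the fiberwise Hessian $g_v$ of $F^2/2$ is positive definite for $v\ne0$. We do not assume that $F(-v)=F(v)$. Along the geodesic $\gamma$ with $\dot\gamma(0)=v$, write $m=e^{-\Psi(t)}\mathrm{vol}_{g_{\dot\gamma(t)}}$. Ohta's weighted Ricci curvature \cite{Oh1} is
$$\Ric_N(v)=\Ric(v)+\Psi''(0)-\frac{\Psi'(0)^2}{N-n},\qquad n\le N\le\infty,$$
with the endpoint cases understood as limits. Below, $N$ is finite unless we write $\Ric_\infty$. The inequality $\Ric_N\ge K$, meaning $\Ric_N(v)\ge KF(v)^2$, is equivalent to the curvature-dimension condition $CD(K,N)$. The \emph{uniformity constant} $\Lambda_F$ is the least $\Lambda$ such that $g_v\le\Lambda g_{v'}$ whenever $v,v'$ are nonzero vectors at the same point. It equals $1$ exactly for Riemannian metrics.

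For Riemannian manifolds with Ricci curvature bounded below, Kapovitch and Wilking \cite{KW} proved that short loops generate a group with a nilpotent subgroup of bounded index, settling a conjecture of Gromov. Under a sectional curvature bound this is due to Kapovitch, Petrunin and Tuschmann \cite{KPT}, after Fukaya and Yamaguchi \cite{FY}. Deng, Santos-Rodr\'iguez, Zamora and Zhao \cite{DSZZ} extended the result to $RCD(K,N)$ spaces. A Finsler manifold belongs to that class only when it is Riemannian.

The proofs in \cite{KW,DSZZ} depend on the Almost Splitting Theorem of Cheeger and Colding \cite{CC} and its synthetic version. Isometric splitting already fails for normed spaces. Ohta \cite{Oh2} obtained a diffeomorphic, measure-preserving splitting for Finsler manifolds, and a Betti number estimate for the special class of Berwald metrics; see also \cite{Ke}. For general Finsler metrics, the strongest earlier form of the Margulis lemma that we know is the one which follows from volume comparison and the theorem of Breuillard, Green and Tao \cite{BGT}. It gives a subgroup of bounded index which is nilpotent modulo a finite normal subgroup. It says nothing about that finite group, so it bounds neither the index of a nilpotent subgroup nor the number of generators. We obtain both bounds.

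Call a group \emph{$C$-nilpotent} if it has a subgroup of index at most $C$ which has a central series of length at most $C$ with cyclic factors. This property passes to subgroups and quotients. Let $d$ be the distance of $F$ and let $B^+(p,r)=\{x:d(p,x)<r\}$.

\begin{thm}\label{Main}
Given $N$ and $\Lambda$, there are $\epsilon=\epsilon(N,\Lambda)\in(0,1)$ and $C=C(N,\Lambda)$ with the following property. Let $(M,F,m)$ be a forward complete Finsler measure space with $\Ric_N\ge-(N-1)$ and $\Lambda_F\le\Lambda$ on $B^+(p,1)$. Then the image of
\begin{equation}\label{image}
\pi_1(B^+(p,\epsilon),p)\longrightarrow\pi_1(B^+(p,1),p)
\end{equation}
is $C$-nilpotent.
\end{thm}

There is no assumption on volume, flag curvature, $S$-curvature or the Cartan tensor. The theorem has the following global consequences.

\begin{cor}\label{Global}
Let $(M,F,m)$ be forward complete with $\Lambda_F\le\Lambda$.
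\begin{enumerate}
\item If $\Ric_N\ge-(N-1)$ and $\diam M<\epsilon(N,\Lambda)$, then $\pi_1(M)$ is $C(N,\Lambda)$-nilpotent.
\item If $\Ric_N\ge-(N-1)$ and $\diam M\le D$, then $\pi_1(M)$ has a generating set with at most $C(N,\Lambda,D)$ elements.
\item If $\Ric_N\ge0$, then $\pi_1(M)$ has a nilpotent subgroup whose index and class are at most $C(N,\Lambda)$.
\end{enumerate}
\end{cor}

For reversible metrics, volume comparison and the resulting virtual nilpotency do not involve $\Lambda$. One might therefore expect Theorem \ref{Main} to hold with constants depending on $N$ alone. This is not the case.

\begin{thm}\label{Example}
Let $N>8$, let $\epsilon\in(0,1)$, and let $q$ be an odd prime. There are a closed reversible Finsler measure space $(M^8,F,m)$ and a point $p\in M$ such that $\Ric_N\ge0$ on $B^+(p,1)$, and every nilpotent subgroup of the image of \eqref{image} has index at least $q-1$.
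\end{thm}

The main analytic step toward Theorem \ref{Main} is Proposition \ref{Short}. It says that two almost minimizing curves which are close at one interior time are comparably close at other interior times. This is a form of Mather's shortening lemma \cite{Ma} with constants controlled by $\Ric_N$ and $\Lambda$. The closest earlier estimates are those of Colding and Naber \cite{CN} and Deng \cite{De} for balls along a geodesic, which use Hessian bounds. We use a penalized obstacle problem instead. The uniformity constant enters through the ellipticity of the linear equation satisfied by a difference of two functions.

\vspace{2mm}
\noindent{\bf Remark} In the Riemannian case \cite{KW} gives the sharp bound $n$ for the length of the nilpotent subgroup, whereas our bound is $C(N,\Lambda)$. In Theorem \ref{Example}, as in Theorem \ref{Main} and \cite[Theorem 1]{KW}, the curvature condition concerns only the unit ball. We make no claim about the necessity of $\Lambda$ in Corollary \ref{Global}.
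\vspace{2mm}

Section 2 contains the analytic tools and the shortening estimate. In Section 3 we apply it to finite groups of deck transformations. Theorem \ref{Main} and Corollary \ref{Global} are proved in Section 4. Section 5, which can be read independently, contains the proof of Theorem \ref{Example}.

\section{The Shortening Estimate for Finsler Measure Spaces}

We work on coverings of a ball, so completeness is not assumed. A pointed Finsler measure space $(X,F,m,o)$ is \emph{admissible} if $\Lambda_F\le\Lambda$, $\Ric_N\ge-NR^{-2}$, and $\{x:d(o,x)\le R\}$ is compact. Here $R$ is a large number. The letters $c,C$ denote positive constants depending only on $N$, $\Lambda$ and any parameters indicated, and never on $R$. Every point and curve used in an admissible space will lie within such a constant distance of $o$. We can therefore fix $R=R(N,\Lambda)$ at the end, so large that all the minimizing geodesics we need exist and the local estimates below apply.

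Let $\rho$ be the length metric of the symmetric norm $\max\{F(v),F(-v)\}$, and let $B(x,r)$ denote its balls. Then $d\le\rho\le\sqrt\Lambda\,d$. The reverse metric $F(-v)$ has the same $\rho$ and the same bounds on $\Ric_N$ and $\Lambda_F$. We write $a\asymp b$ if $ca\le b\le Ca$. Geodesics have constant speed.

The gradient $\nabla u$ is the Legendre transform of $du$, and $\Delta u=\operatorname{div}_m\nabla u$. This operator is nonlinear. However, for $u,v\in H^1_{\rm loc}$ we have, in the weak sense,
\begin{equation}\label{lin}
\Delta u-\Delta v=L(u-v),\qquad L=\operatorname{div}_m(\mathcal A\,d\,\cdot),\qquad
\mathcal A=\int_0^1g^*_{(1-\theta)dv+\theta du}\,d\theta .
\end{equation}
Here $g^*$ is the fiberwise Hessian of $F^{*2}/2$, with an arbitrary nonzero reference covector where $du=dv=0$. The tensor $\mathcal A$ is symmetric and measurable, and $\Lambda^{-1}F^{*2}\le\mathcal A\le\Lambda F^{*2}$. The letter $L$ will always denote an operator with coefficients of this kind.

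\begin{lem}\label{semi}
Let $u$ be locally semiconcave and let $b\ge0$. If the pointwise Laplacian of $u$ is at most $b$ almost everywhere on $\{du\neq0\}$, then $\Delta u\le b$ weakly.
\end{lem}

\begin{proof}
Let $u_j$ be mollifications of $u$ in a chart. The functions $\Delta u_j=\tr(g^*_{du_j}D^2u_j)+O(|du_j|)$ are locally bounded above, uniformly in $j$. Almost everywhere they tend to the pointwise Laplacian on $\{du\ne0\}$, and to zero on $\{du=0\}$, where $D^2u=0$ almost everywhere. Apply Fatou's lemma.
\end{proof}

We use the following standard facts. Their proofs are local and apply in our setting.

\begin{prop}\label{Comp}{\bf (Comparison Estimates)}
Let $Y$ be a finite nonempty set. For almost every $x$ there is a unique shortest geodesic $\gamma_x:[0,1]\to X$ from $Y$ to $x$. For $\frac12\le t\le1$, the map $c_t(x)=\gamma_x(t)$ is injective and
\begin{equation}\label{MCP}
m(c_t(E))\ge e^{-C(1-t)}m(E).
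\end{equation}
In particular $m(B^+(x,r))\le e^{C(1-t)}m(B^+(x,tr))$, and $m$ is doubling. The same statements hold for the reverse metric. Moreover,
\begin{equation}\label{Lap}
\Delta\big(d(Y,\cdot)^2\big)\le C,\qquad \Delta\big(-d(\cdot,Y)^2\big)\ge-C.
\end{equation}
\end{prop}

When $Y$ is a point these are the comparison theorems of \cite{Oh1,OS1}. In general the shortest geodesic is unique wherever $d(Y,\cdot)$ is differentiable, and $c_t$ is injective because minimizing curves have no corners. One then sums \eqref{MCP} over the nearest points in $Y$, and uses Lemma \ref{semi} for \eqref{Lap}.

A scale-invariant $L^2$ Poincar\'e inequality also holds on balls, with a constant depending on $N$ and $\Lambda$ \cite[Section 3]{Xi}. Together with doubling it gives the usual conclusions of Moser iteration; see \cite{SC} and \cite[Section 8.6]{GT}.

\begin{prop}\label{Moser}{\bf (Mean Value and Weak Harnack Inequalities)}
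Let $f\ge0$ be continuous and in $H^1_{\rm loc}$ on $B(z,2r)$, and put $B=B(z,r)$.
\begin{enumerate}
\item If $Lf\ge0$, then $\sup_Bf^2\le Cm(B)^{-1}\int_{B(z,2r)}f^2\,dm$.
\item If $Lf\le b$, where $b\ge0$, then for all $h>0$,
$$m(B\cap\{f\ge h\})\le C\Big(\frac{\inf_Bf+br^2}{h}\Big)^{c}m(B).$$
\end{enumerate}
\end{prop}

Now let $Y,Y'\subset B(o,3\Lambda)$ be finite nonempty sets and put $\ell=d(Y,Y')$. A curve $\sigma:[0,1]\to X$ from $Y$ to $Y'$ is \emph{$\delta$-optimal} if
$$\frac12\int_0^1F(\dot\sigma)^2\le\frac{\ell^2}2+\delta .$$
Fix $\alpha\in(0,\frac14]$. For the rest of this section, constants may depend on $\alpha$.

\begin{prop}\label{Short}{\bf (Shortening Estimate)}
If $\sigma_1,\sigma_2$ are $\delta$-optimal and $s,t\in\{\alpha,\frac12,1-\alpha\}$, then
\begin{equation}\label{short}
\rho(\sigma_1(s),\sigma_2(s))\le C\big(\rho(\sigma_1(t),\sigma_2(t))+\sqrt\delta\big).
\end{equation}
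\end{prop}

For $s<t$, let $\Phi(a)$ be the point at the fraction $(t-s)/(1-s)$ of the shortest geodesic from $a$ to $Y'$. This map is defined almost everywhere. The next lemma shows that, when $t-s$ is small, most points very near $\sigma(t)$ are images under $\Phi$ of points near $\sigma(s)$.

\begin{lem}\label{Tube}
There are constants $\eta\in(0,1)$ and $C$ with the following property. Let $0<r\le1$, let $\sigma$ be $\eta^2r^2$-optimal, and let $\alpha\le s<t\le1-\alpha$ with $\tau=t-s\le\alpha/2$. Then there are open sets $E\subset B(\sigma(s),2r)$ and $E'\subset X$ such that
\begin{enumerate}
\item $\Phi(E)\subset E'$ and $m(E')\le e^{C\tau}m(E)$;
\item $m(B\cap E')\ge\frac34m(B)$ for every ball $B$ of radius $\eta r$ containing $\sigma(t)$.
\end{enumerate}
The constants do not depend on $\tau$.
\end{lem}

\begin{proof}
For $\theta\in\{s,t\}$ put
$$u_\theta=\frac{d(Y,\cdot)^2}{2\theta},\qquad v_\theta=\frac{\ell^2}2-\frac{d(\cdot,Y')^2}{2(1-\theta)},\qquad \mathbf c(a,z)=\frac{d(a,z)^2}{2\tau}.$$
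The triangle inequality gives $v_\theta\le u_\theta$ and
\begin{equation}\label{calib}
v_t(z)\le v_s(a)+\mathbf c(a,z),\quad\text{with equality if }z=\Phi(a).
\end{equation}
By \eqref{Lap} there is a constant $b>0$ with $\Delta u_\theta\le b$ and $\Delta v_\theta\ge-b$. Set $\delta=\eta^2r^2$ and $h=c_0r^2$. We will choose $c_0$ small, and then $\eta^2<c_0$.

\vspace{2mm}
\noindent{\bf Step 1} \emph{We raise $u_s$ away from $\sigma(s)$, keeping an upper bound on its Laplacian.}

Choose a smooth domain $\Omega$ with $B(\sigma(s),r)\subset\Omega\Subset B(\sigma(s),2r)$. Let $\beta$ be a smooth nondecreasing function equal to $-b$ on $(-\infty,0]$ and to $b+1$ on $[\delta,\infty)$. Solve
$$\Delta\phi=\beta(\phi-u_s)\ \text{ in }\Omega,\qquad \phi=u_s+h\ \text{ on }\partial\Omega,$$
by minimizing the convex functional $\int_\Omega(\frac12F^*(d\phi)^2+G(\phi-u_s))\,dm$, where $G'=\beta$. The equation is uniformly elliptic with bounded right-hand side. Hence $\phi$ is continuous on $\overline\Omega$ \cite[Section 8.10]{GT} and has H\"older continuous differential in $\Omega$ \cite{To}. The right-hand side is then locally Lipschitz, so $\phi$ is $C^2$ on $\{d\phi\ne0\}$ by Schauder theory. These regularity statements are used only qualitatively.

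On $\{\phi<v_s\}$ we have $\Delta\phi=-b\le\Delta v_s$. On $\{\phi>u_s+h\}$ we have $\Delta\phi\ge\Delta u_s$. By \eqref{lin} and the maximum principle,
\begin{equation}\label{between}
v_s\le\phi\le u_s+h.
\end{equation}
We claim that, for $c_0$ small,
\begin{equation}\label{contact}
\phi(\sigma(s))\le u_s(\sigma(s))+\delta.
\end{equation}
This is the nondegeneracy property of obstacle problems; compare \cite{BH}. The function $W=(\phi-u_s-\delta)_+$ satisfies $0\le W\le h$ and $LW\ge\mathbf 1_{\{W>0\}}$. Write $B_\varrho=B(\sigma(s),\varrho)$, and suppose that $\sup_{B_\varrho}W\le c_0\varrho^2$ for some $\varrho\le r$. Test the inequality for $W$ with $\chi^2$, where $\chi$ is a Lipschitz cutoff between $B_{\varrho/2}$ and $B_\varrho$. With the Caccioppoli inequality this gives
$$m(B_{\varrho/2}\cap\{W>0\})\le\frac C\varrho\int\chi F^*(dW)\,dm\le\frac C{\varrho^2}\,m(B_\varrho)\sup_{B_\varrho}W\le Cc_0\,m(B_\varrho).$$
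Proposition \ref{Moser}(1) now yields
$$\sup_{B_{\varrho/4}}W\le C\sqrt{c_0}\,\sup_{B_\varrho}W\le c_0(\varrho/4)^2$$
if $c_0$ is small. Starting from $\varrho=r$ and iterating, we obtain $W(\sigma(s))=0$, which is \eqref{contact}.

\vspace{2mm}
\noindent{\bf Step 2} \emph{We propagate $\phi$ to time $t$.}

Define
$$\psi(z)=\min_{a\in\overline\Omega}\{\phi(a)+\mathbf c(a,z)\},\qquad E=\{a\in\Omega:\phi(a)-v_s(a)<h\},\qquad E'=\{\psi-v_t<h\}.$$
By \eqref{calib} and \eqref{between}, $\psi\ge v_t$ and $\Phi(E)\subset E'$. Let $z\in E'$, and let $a$ realize the minimum. Then $\phi(a)-v_s(a)<h$ by \eqref{calib}. This excludes $a\in\partial\Omega$, so $a\in E$. Also
$$\mathbf c(a,z)\le h+v_t(z)-v_s(a)\le C.$$

By first variation, the minimizing geodesic from $a$ to $z$ is $P_\theta(a)=\exp_a(\theta\nabla\phi(a))$, $0\le\theta\le\tau$. If $d\phi(a)=0$, then $z=a$. Otherwise $P_\theta$ is $C^1$ near $a$. Its Jacobian $J(\theta)$ at $a$, with respect to $m$, is positive for $\theta<\tau$, since a minimizer has no interior focal point. The Riccati equation \cite{Oh1} gives
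$$(\log J)'(0)=\Delta\phi(a)\le b+1,\qquad (\log J)''\le-\Ric_N(\partial_\theta P_\theta(a))\le C\mathbf c(a,z)/\tau.$$
Thus $(\log J)'\le C$ and $J(\tau)\le e^{C\tau}$. Apply the area formula to the minimizers with $d\phi\ne0$, and the identity map to the others. This proves (1).

The function $\psi$ is locally semiconcave. Let $z\in E'$ be a point at which it is twice differentiable and $d\psi\ne0$. A minimizer $a$ for $z$ is then different from $z$. By Sard's theorem, for almost every such $z$ we have $J(\tau)\ne0$. In that case
$$\widetilde\psi(P_\tau(a'))=\phi(a')+\tfrac\tau2F(\nabla\phi(a'))^2,\qquad a'\text{ near }a,$$
defines the classical $C^2$ solution, at time $\tau$, of the Hamilton--Jacobi equation with initial value $\phi$. It touches $\psi$ from above at $z$, and $\Delta\widetilde\psi(z)=(\log J)'(\tau)\le C$. Lemma \ref{semi} gives $\Delta\psi\le C$ on $E'$.

Hence $L(\psi-v_t)\le C$ on $E'$, and the truncation $f=\min\{\psi-v_t,h\}\ge0$ satisfies $Lf\le C$ across $\partial E'$ as well. By \eqref{contact} and the $\delta$-optimality of $\sigma$,
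$$f(\sigma(t))\le\delta+u_s(\sigma(s))+\mathbf c(\sigma(s),\sigma(t))-v_t(\sigma(t))\le2\delta.$$
For $B$ as in (2), Proposition \ref{Moser}(2) gives $m(B\setminus E')\le C(\eta^2/c_0)^cm(B)$. This proves (2) when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Short}]
First let $s,t,\tau,r,\sigma$ be as in Lemma \ref{Tube}. That lemma and doubling give $m(B(\sigma(t),r))\le Cm(B(\sigma(s),r))$. Applying this to the reverse metric and the reversed curve, we get
\begin{equation}\label{vol}
m(B(\sigma(s),2r))\le Cm(B(\sigma(t),\eta r)).
\end{equation}

Suppose that $\sigma_1,\sigma_2$ are $\eta^2r^2$-optimal and that
$$\rho(\sigma_1(t),\sigma_2(t))<\eta r,\qquad \rho(\sigma_1(s),\sigma_2(s))\ge4r.$$
Let $E_i,E_i'$ be the sets associated with $\sigma_i$, and let $B=B(\sigma_1(t),\eta r)$. The sets $E_1,E_2$ are disjoint, and so are their images under the injective map $\Phi$. By \eqref{MCP}, $m(\Phi(E_i))\ge e^{-C\tau}m(E_i)$. Lemma \ref{Tube} and \eqref{vol} therefore give
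$$\tfrac12m(B)\le m(E_1'\cap E_2')\le\sum_{i=1}^2m\big(E_i'\setminus\Phi(E_i)\big)\le C\tau\sum_{i=1}^2m(E_i)\le C\tau\,m(B).$$
This is impossible if $\tau$ is less than some constant $\tau_0>0$.

It follows that \eqref{short} holds whenever $\alpha\le s<t\le1-\alpha$ and $t-s<\tau_0$. Indeed, apply the above to any $r>\eta^{-1}(\rho(\sigma_1(t),\sigma_2(t))+\sqrt\delta)$. If this forces $r>1$, the estimate is trivial, since both curves stay within $C(1+\sqrt\delta)$ of $o$. A bounded number of such steps proves the proposition for $s<t$. The case $s>t$ follows by reversing the metric.
\end{proof}

\section{Finite Groups of Deck Transformations}

By a \emph{deck group} we mean a group acting freely and properly discontinuously on an admissible space $X$, preserving $F$ and $m$. The quotient is again admissible. Put $|g|_x=\rho(x,gx)$. This function of $g$ is symmetric and subadditive. A packing argument using doubling shows that, for $\lambda\ge1$,
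\begin{equation}\label{cover}
\{g:|g|_x\le\lambda r\}\ \text{ is covered by }C\lambda^C\text{ left translates of }\ \{g:|g|_x\le r\}.
\end{equation}
A deck group $H$ is \emph{small} if $|g|_o\le1$ for every $g\in H$. A small group is finite.

\begin{prop}\label{Disp}{\bf (Displacement Comparison)}
Let $H$ be small. Let $\gamma:[0,1]\to X$ be a geodesic with endpoints in $B(o,2\Lambda)$ whose projection to $X/H$ is minimizing. Put $y=\gamma(\alpha)$, $x=\gamma(1-\alpha)$, and
$$D(g)=d(y,gx)^2-d(y,x)^2\ge0.$$
Then $|g|_y^2\asymp|g|_x^2\asymp D(g)$ for all $g\in H$, with constants depending on $N,\Lambda,\alpha$.
\end{prop}

\begin{proof}
Take $Y=H\gamma(0)$ and $Y'=H\gamma(1)$, and let $z=\gamma(\frac12)$. Both $\gamma$ and $g\gamma$ are $0$-optimal, so Proposition \ref{Short} gives $|g|_y\asymp|g|_z\asymp|g|_x$.

Consider the curve which follows $\gamma$ on $[0,\alpha]$, a minimizing geodesic from $y$ to $gx$ on $[\alpha,1-\alpha]$, and $g\gamma$ on $[1-\alpha,1]$. It is $D(g)$-optimal and agrees with $\gamma$ at time $\alpha$. Hence $|g|_x^2\le CD(g)$.

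For the opposite inequality we use an excess estimate, as in \cite{CN}. The function
$$e(w)=2d(y,w)^2+2d(w,x)^2-d(y,x)^2$$
is nonnegative and vanishes at $z$. By \eqref{lin} and \eqref{Lap}, $Le\le C$. Let $g\neq1$ and $r=|g|_z$. By Proposition \ref{Moser}(2), for a suitable $C$ the set $B(z,2r)\cap\{e\ge Cr^2\}$ has measure less than $\frac12m(B(z,r))$. Since $gB(z,r)\subset B(z,2r)$, there is $w\in B(z,r)$ with $e(w),e(gw)<Cr^2$. Adding the inequalities
$$d(y,gx)^2\le2d(y,gw)^2+2d(w,x)^2,\qquad d(y,g^{-1}x)^2\le2d(y,w)^2+2d(gw,x)^2,$$
we find $D(g)\le D(g)+D(g^{-1})\le e(w)+e(gw)\le2Cr^2$.
\end{proof}

Let $H_x(r)$ be the subgroup generated by $\{g\in H:|g|_x\le r\}$. An integer $j$ is a \emph{jump} of $H$ at $x$ if $H_x(2^{j+1})\ne H_x(2^j)$. To bound the number of jumps, we use a version of Gromov's short basis \cite{Gr} for paths between two different points. We count these paths by cutting them in half, as in the proof of the Segment Inequality \cite{CC}.

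\begin{prop}\label{Jumps}
Let $H$ be small, let $U=H\cdot B^+(o,1)$, and let $0<\mu<\frac12$. There are a point $y\in U$ and an $H$-invariant set $U_0\subset U$ with $m(U\setminus U_0)\le\mu\,m(U)$ such that
\begin{enumerate}
\item every $H$-orbit in $U_0$ contains a point $x$ with $|g|_x\asymp|g|_y$ for all $g\in H$;
\item $H$ has at most $C$ jumps at $y$.
\end{enumerate}
The constants depend on $N,\Lambda,\mu$.
\end{prop}

\begin{proof}
{\bf Step 1} \emph{Most minimizing geodesics extend.} Call a pair of points of $X/H$ \emph{good} if it equals $(\gamma(\alpha),\gamma(1-\alpha))$ for a minimizing geodesic $\gamma$ with endpoints in the forward unit ball $V=U/H$. Starting with a pair in $V\times V$, move the second point toward the first, and then the first toward the second. Two applications of \eqref{MCP} and Fubini's theorem show that the good pairs have measure at least $e^{-C\alpha}m(V)^2$. They lie in $V'\times V'$, where $V'$ is the concentric forward ball of radius $1+C\alpha$, and $m(V')\le e^{C\alpha}m(V)$. We may thus fix $\alpha=\alpha(N,\Lambda,\mu)$ so that all but a fraction $\mu/4$ of $V\times V$ consists of good pairs.

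\vspace{2mm}
\noindent{\bf Step 2} \emph{There are few primitive paths on average.} Given $y,x\in U$, call $g\in H$ \emph{primitive} if some minimizing geodesic from $y$ to $gx$ has a midpoint $z$ with
\begin{equation}\label{prim}
d(y,z)=d(y,Hz)\qquad\text{or}\qquad d(z,gx)=d(z,Hx).
\end{equation}
The number $\nu(y,x)$ of primitive elements depends only on the orbits of $y$ and $x$.

Suppose that $g$ is not primitive, and let $z$ be a midpoint. There are $a,b\in H$ with $d(y,az)<d(y,z)$ and $d(z,bgx)<d(z,gx)$. Paths through $az$, $z$ and $az$, respectively, show that $agx$, $bgx$ and $abgx$ are all strictly closer to $y$ than $gx$ is. Moreover,
$$g=(bg)(abg)^{-1}(ag).$$
By induction on $d(y,gx)$, each of the groups
\begin{equation}\label{filt}
\langle g\in H:d(y,gx)\le l\rangle,\qquad l\ge0,
\end{equation}
is generated by the primitive elements with $d(y,gx)\le l$. So there are at most $\nu(y,x)+1$ distinct groups \eqref{filt}.

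All the midpoints lie in a set $U'=H\cdot B(o,C)$, and $m(U')\le Cm(U)$. For fixed $y$, the translates of $\{z\in U':d(y,z)=d(y,Hz)\}$ cover $U'$. They overlap in null sets, by Proposition \ref{Comp} with $Y=Hy$. Thus this set has measure $m(U')/|H|$. By \eqref{MCP}, the points $x'\in U$ for which it contains the midpoint from $y$ to $x'$ have measure at most $Cm(U)/|H|$. Summing over $x'=gx$, we see that the first alternative in \eqref{prim} contributes at most $Cm(U)$ to $\int_U\nu(y,x)\,dm(x)$. For the second alternative, fix $x$, integrate in $y$, and use the reverse metric. Altogether,
\begin{equation}\label{avg}
\int_{U\times U}\nu\,dm\,dm\le Cm(U)^2.
\end{equation}

\vspace{2mm}
\noindent{\bf Step 3} \emph{Choice of $y$.} By Step 1, \eqref{avg} and Markov's inequality, there is $y\in U$ such that $\int_U\nu(y,x)\,dm(x)\le Cm(U)$, and such that the set $U_0$ of $x\in U$ for which $(y,x)$ projects to a good pair has measure at least $(1-\mu)m(U)$. Lift the corresponding geodesics so that $\gamma(\alpha)=y$. Proposition \ref{Disp} then gives (1).

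One of the points $x=\gamma(1-\alpha)$ so obtained has $\nu(y,x)\le C$. For this $x$, the increasing family $G(\delta)=\langle g:D(g)\le\delta\rangle$ takes at most $C$ values, by Step 2. Proposition \ref{Disp} gives
$$G(cr^2)\subset H_y(r)\subset G(Cr^2)\qquad\text{for all }r>0.$$
A jump $j$ therefore forces $G$ to change in the interval $[c4^j,C4^{j+1}]$. These intervals have bounded overlap, which proves (2).
\end{proof}

Recall that a finite symmetric set $S\ni1$ in a group is a $K$-approximate group if $S^2\subset ZS$ for a symmetric set $Z\subset S^3$ with $|Z|\le K$. By \cite[Theorem 1.6]{BGT}, there is an integer $k=k(K)$ such that $S$ is covered by $k$ left cosets of a subgroup $G_0$ with the following property: $G_0$ has a finite normal subgroup $T\subset S^4$, and $G_0/T$ is nilpotent of class at most $k$ with at most $k$ generators. We use the following consequence, deduced as in \cite{BGT}.

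\begin{lem}\label{BGT}
There is $k=k(N,\Lambda)$ with the following property. If a deck group $G$ is generated by its elements with $|g|_x\le r$, where $r$ and $\rho(o,x)$ are at most $100\Lambda$, then there are subgroups $T\lhd G_0\le G$ such that $[G:G_0]\le k$, $|g|_x\le4kr$ on $T$, and $G_0/T$ is nilpotent of class at most $k$ with at most $k$ generators.
\end{lem}

\begin{proof}
By \eqref{cover}, the sets $S_\varrho=\{g:|g|_x\le\varrho\}$ are $K$-approximate groups with $K=K(N,\Lambda)$. Apply the theorem just quoted to $S_{kr}$. The increasing sets $S_r^jG_0/G_0$, $0\le j\le k$, have at most $k$ elements, so two consecutive ones agree. As $S_r$ generates $G$, these two are equal to $G/G_0$.
\end{proof}

\begin{prop}\label{Series}
Let $H$ be small. Every subgroup of $H$ is generated by at most $C$ elements. Moreover, $H$ has a series of at most $C$ characteristic subgroups in which each factor is abelian or has order at most $C$.
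\end{prop}

\begin{proof}
Call an inclusion $G'\le G$ \emph{elementary} if its index is at most $C_1$, or if $G'$ is normal with cyclic quotient. Here $C_1=C_1(N,\Lambda)$ is sufficiently large. Intersecting with a subgroup preserves elementary inclusions.

Take $y$ from Proposition \ref{Jumps} with $\mu=\frac14$. Let $j$ be a jump and let $r=2^{j+1}$. Since $|g|_y\le5\Lambda$ on $H$, we have $r\le10\Lambda$. Lemma \ref{BGT}, applied to $H_y(r)$, gives
$$H_y(r)\ge G_0\ge T\ge T\cap H_y(r/2).$$
The first inclusion is elementary. The second can be refined into boundedly many elementary inclusions, since $G_0/T$ has bounded class and boundedly many generators. The third is elementary by \eqref{cover}. Thus boundedly many elementary steps lead from $H_y(r)$ to a subgroup of $H_y(r/2)$. There are at most $C$ jumps, so by taking intersections we obtain a chain of elementary inclusions
$$H=H_0\ge H_1\ge\dots\ge H_l=\{1\},\qquad l\le C.$$
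Every subgroup inherits such a chain, and so has a bounded number of generators.

Put $K_0=H$. Let $K_i'$ be the intersection of all subgroups of $K_i$ of index at most $C_1$, and let $K_{i+1}=[K_i',K_i']$. These subgroups are characteristic in $H$. The index $[K_i:K_i']$ is bounded, because $K_i$ has boundedly many generators. By induction $K_i\subset H_i$, so $K_l=\{1\}$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

It remains to control the action by conjugation on the abelian factors in Proposition \ref{Series}. As in \cite{KPT,KW}, we do this one scale at a time. Proposition \ref{Jumps}(1) takes the place of the gradient flows used there.

\begin{lem}\label{Abelian}
There are $c,C>0$ with the following property. Let $G$ be a deck group generated by elements with $|w|_o\le c$, and let $A$ be a small abelian normal subgroup. Then $A$ has a series of at most $C$ subgroups, all normal in $G$, such that $G$ acts on each factor through a group of order at most $C$.
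\end{lem}

\begin{proof}
Let $U=A\cdot B^+(o,1)$ and $B=B^+(o,\frac12)$. By doubling we can choose $\mu=\mu(N,\Lambda)$ with $2\mu\,m(U)<m(B)$. Take $y$ and $U_0$ from Proposition \ref{Jumps}. Since $A$ is abelian, $|g|_x$ is constant on $A$-orbits for $g\in A$. Thus $|g|_x\asymp|g|_y$ for \emph{every} $x\in U_0$.

Let $w\in G$ satisfy $|w|_o\le\frac12$. Both $B$ and $wB$ lie in $U$, so there is $x\in B$ with $x,wx\in U_0$. As $|wgw^{-1}|_{wx}=|g|_x$, we obtain
\begin{equation}\label{conj}
|wgw^{-1}|_y\le\lambda|g|_y\quad\text{for all }g\in A,\qquad\lambda=\lambda(N,\Lambda)\ge1.
\end{equation}

Divide the jumps of $A$ at $y$ into clusters, starting a new cluster whenever two consecutive jumps differ by more than $1+\log_2\lambda$. If the $i$th cluster runs from $j$ to $j'$, put $a_i=2^j$, $b_i=2^{j'+1}$ and $A_i=A_y(b_i)$. Let $A_0=\{1\}$. Since there are at most $C$ jumps, we have $b_i\le Ca_i$. By construction,
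$$A_y(a_i)=A_{i-1},\qquad A_y(\lambda b_i)=A_i,$$
and the last $A_i$ is $A$. If $c\le\frac12$, then \eqref{conj} shows that each $A_i$ is normal in $G$.

By \eqref{cover}, the set $\{g\in A:|g|_y\le\lambda b_i\}$ has at most $C$ images in $A_i/A_{i-1}$. The images of the elements with $|g|_y\le b_i$ generate this quotient. By \eqref{conj}, the elements $w$ with $|w|_o\le\frac12$ therefore induce at most $J=J(N,\Lambda)$ different automorphisms of $A_i/A_{i-1}$. Take $c=1/(2J)$ and $S=\{w\in G:|w|_o\le c\}$. The images of $S^0\subset S^1\subset\dots\subset S^J$ in $\operatorname{Aut}(A_i/A_{i-1})$ have at most $J$ elements. Two consecutive images agree, and hence they equal the image of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $X$ be the universal cover of $B^+(p,1)$, and let $o$ be a lift of $p$. The closed forward ball of radius $\frac12$ about $o$ is compact. After multiplying the metric by $2R$, the space $X$ is admissible. By subdividing a loop in $B^+(p,\epsilon)$ and joining the division points to $p$, we see that the image $\Gamma$ of \eqref{image} is generated by elements with $|g|_o\le\epsilon_1:=6\Lambda R\epsilon$. We are free to make $\epsilon_1$ small in terms of $N$ and $\Lambda$.

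Apply Lemma \ref{BGT} to obtain $T\lhd\Gamma_0\le\Gamma$. If $4k\epsilon_1\le1$, then $T$ is small. By Schreier's lemma, $\Gamma_0$ is generated by elements with $|w|_o\le2k\epsilon_1$.

Consider the series of $T$ given by Proposition \ref{Series}. Its terms are normal in $\Gamma_0$. On a factor of bounded order, $\Gamma_0$ acts through a group of bounded order. To an abelian factor $K/K'$ we apply Lemma \ref{Abelian}, for the deck group $\Gamma_0/K'$ on the admissible space $X/K'$. This is allowed when $\epsilon_1$ is small. We obtain a series
$$T=T_0\ge T_1\ge\dots\ge T_l=\{1\},\qquad l\le C,$$
of normal subgroups of $\Gamma_0$, such that $\Gamma_0$ acts on each factor through a group of order at most $C$.

Let $\Gamma_1$ be the intersection of the kernels of these actions. It has bounded index in $\Gamma$. We have $[\Gamma_1,T_i]\subset T_{i+1}$, and the image of $\Gamma_1$ in $\Gamma_0/T$ has class at most $k$. Hence $\Gamma_1$ is nilpotent of class at most $k+l$. Both $T$ and $\Gamma_0/T$ have boundedly many generators, so the same is true of $\Gamma_0$ and of $\Gamma_1$. The lower central series of $\Gamma_1$ can therefore be refined to a central series of bounded length with cyclic factors.
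\end{proof}

\begin{proof}[Proof of Corollary \ref{Global}]
In (1), both balls in \eqref{image} equal $M$.

In (2), the image $\Gamma$ of $\pi_1(B^+(p,\epsilon),p)$ in $\pi_1(M,p)$ is $C$-nilpotent, so it has boundedly many generators. On the universal cover, $\Gamma$ contains all elements with $|g|_{\tilde p}\le\epsilon/2$, and $\pi_1(M,p)$ is generated by those with $|g|_{\tilde p}\le3\sqrt\Lambda D$. By volume comparison, the latter lie in at most $C(N,\Lambda,D)$ cosets of $\Gamma$.

In (3), rescaling shows that the image $G_i$ of $\pi_1(B^+(p,i),p)$ in $\pi_1(M,p)$ is $C$-nilpotent for every $i$. As $G_i$ is finitely generated, its nilpotent subgroups of index and class at most $C$ form a finite nonempty set. These sets form an inverse system under intersection. The union of a compatible sequence is the required subgroup of $\pi_1(M,p)=\bigcup_iG_i$.
\end{proof}

\section{Dependence on the Uniformity Constant}

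The examples in Theorem \ref{Example} are built from bundles over a flat annulus with small, positively curved fibers. The monodromy acts on the fundamental group of the fiber with large order. For a Riemannian metric, the resulting variation of the fiber metric creates negative horizontal Ricci curvature. For a Finsler metric, the fiber metric may also depend on the horizontal direction, and we choose it to be constant along each line in the base.

The fibers are given by the next lemma. Changing the weights of an action on $S^3\times S^3$ through metrics of positive Ricci curvature is an idea of Bru\`e, Naber and Semola \cite{BNS}. We need only a simple version for finite groups.

\begin{lem}\label{Fiber}
For every odd prime $q$ there are a closed $6$-manifold $W$ with $\pi_1(W)=\Z_q$, a diffeomorphism $f$ of $W$ acting on $\Z_q$ with order $q-1$, and a smooth family $(Q_s)_{s\in\R}$ of Riemannian metrics of positive Ricci curvature, all with the same volume form, such that $Q_{s+1}=f^*Q_s$.
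\end{lem}

\begin{proof}
Regard $S^3$ as the unit quaternions, and let $u\in S^3$ have order $q$. For $(i,j)\ne(0,0)$ in $\Z_q^2$, let $W_{i,j}$ be the quotient of the round product $S^3\times S^3$ by $(x,y)\mapsto(u^ix,u^jy)$. This generator identifies $\pi_1(W_{i,j})$ with $\Z_q$.

If $i\ne0$, then $W_{i,j}$ is a principal $S^3$-bundle over the lens space $S^3/\langle u\rangle$, with a connection metric. The bundle is trivial, because $BS^3$ is $3$-connected. So $W_{i,j}$ and $W_{i,j'}$ are isomorphic as bundles, compatibly with the identifications of $\pi_1$. Their metrics are joined through metrics of positive Ricci curvature: shrink the fibers, interpolate linearly between the two connections, and expand the fibers again. The first and last stages are locally products of round spheres. The middle stage has positive Ricci curvature when the fibers are small enough \cite[9.70]{Be}.

The same holds with the two factors exchanged. Let $a$ be a primitive root modulo $q$, and use the chain
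$$(1,0),\quad(1,a),\quad(0,a),\quad(a,a),\quad(a,0).$$
The manifolds $W_{a,0}$ and $W=W_{1,0}$ are the same Riemannian manifold, and their identifications of $\pi_1$ differ by multiplication by $a$. We obtain a diffeomorphism $f$ acting on $\pi_1(W)$ with order $q-1$, and a smooth path $Q_s$, $0\le s\le1$, of metrics of positive Ricci curvature with $Q_1=f^*Q_0$. We take the path to be constant near its ends. Rescale the metrics to have equal volume, and pull them back by a Moser isotopy to make their volume forms equal. This changes $f$ only by an isotopy. Finally, extend the family by $Q_{s+1}=f^*Q_s$.
\end{proof}

We compute curvature from the Hamiltonian $H=F^{*2}/2$. A prime denotes differentiation along its flow.

\begin{lem}\label{Formula}
In coordinates $x$ in which $m$ is a constant multiple of Lebesgue measure, let $\xi$ be the dual coordinates and put
$$\sA=H_{\xi\xi},\qquad\sB=H_{\xi x},\qquad\sE=H_{xx},\qquad\sD=\sA'-\sB\sA-\sA\sB^T.$$
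Then, for $N>n$,
\begin{equation}\label{ric}
\Ric_N=\tr(\sA\sE)-(\tr\sB)'-\frac14\tr\big((\sD\sA^{-1})^2\big)-\frac{\big((\log\det\sA)'\big)^2}{4(N-n)}.
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be a local solution of $\partial_tu+H(du)=0$ with $du\ne0$, and let $U=D^2u$. Along a characteristic, $\Delta u=\tr(\sA U+\sB)$ and $U'+U\sA U+U\sB+\sB^TU+\sE=0$. Hence
$$-(\Delta u)'=\tr(\sA U\sA U)-\tr(\sD U)+\tr(\sA\sE)-(\tr\sB)'.$$
By the Bochner formula of Ohta and Sturm \cite{OS2}, the left side is $\|\nabla^2u\|^2+\Ric_\infty(\nabla u)$. At a given point, with $du$ fixed, $U$ can be any symmetric matrix, and one choice gives $\nabla^2u=0$. Minimizing over $U$ shows that $\Ric_\infty$ is the sum of the first three terms of \eqref{ric}. The last term comes from $\Psi=-\frac12\log\det\sA+\text{const}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Example}]
Take $W,f,Q_s$ from Lemma \ref{Fiber}, and put $\alpha=\epsilon/6$. Constants in this proof may depend on these data and on $N$.

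\vspace{2mm}
\noindent{\bf Step 1} \emph{A first integral on the base.}

Give $\Sigma=(1,6)\times\R$ the flat metric $dr^2+r^2d\theta^2$. We write $z$ for local Cartesian coordinates and $\zeta$ for the dual momenta. For $\zeta\ne0$, let $\vartheta\in\R/\pi\Z$ be the angle from the radial direction to the line determined by $\zeta$. Both $\theta+\vartheta$ and $b=r|\sin\vartheta|$ are constant along straight lines. Where $b<1$, the angle has a smooth representative $\vartheta_1\in(-\frac\pi2,\frac\pi2)$. Where $b>0$, it has a smooth representative $\vartheta_2\in(0,\pi)$. Choose a smooth function $\chi_0$ equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$, and define
$$w_0=\frac\theta\alpha,\qquad w=\frac{\theta+\chi_0(b)\vartheta_1+(1-\chi_0(b))\vartheta_2}{\alpha}.$$
The function $w$ is smooth for $\zeta\ne0$, even and homogeneous of degree zero in $\zeta$, and constant along the geodesic flow of $\Sigma$. Both $w$ and $w_0$ increase by $1$ under $\theta\mapsto\theta+\alpha$.

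\vspace{2mm}
\noindent{\bf Step 2} \emph{The metric.}

Give $\Sigma\times W$ the product measure. Let $y$ be volume-preserving coordinates on $W$, with momenta $\eta$. Choose a smooth function $\chi$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $0<\kappa\le1$, put
$$\omega=\frac{|\eta|_{Q_{w_0}}}{|\zeta|},\qquad s=w+\chi(\kappa\log\omega)(w_0-w),\qquad K=\tfrac12|\eta|^2_{Q_s},\qquad H=\tfrac12|\zeta|^2+K.$$
Thus $s=w$ for $\omega\le e^{-2/\kappa}$, and $s=w_0$ for $\omega\ge e^{-1/\kappa}$. The function $H$ is smooth off the zero section, even, and homogeneous of degree two. It is invariant, as is the measure, under
$$(r,\theta,y)\longmapsto(r,\theta+\alpha,f^{-1}y).$$
Both therefore descend to $(1,6)\times W_f$, where $W_f$ is the mapping torus. All our estimates take place over the compact set $[\frac32,5]\times W_f$.

In the region $0<\omega\le1$, with $|\zeta|$ near $1$, write $O_j$ for a function whose derivatives with exactly $i$ differentiations in $\eta$, and any fixed number in $z,\zeta,y$, are $O(\omega^{j-i})$ uniformly in $\kappa$. Then $s=O_0$ and $K=O_2$. Every derivative of $s$ involving $y$ or $\eta$ has an additional factor $\kappa$. Consequently, at any point,
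\begin{equation}\label{freeze}
\partial_y^l\partial_\eta^iK=\partial_y^l\partial_\eta^i\big(\tfrac12|\eta|^2_{Q_{s_0}}\big)+O(\kappa\omega^{2-i}),
\end{equation}
where $s_0$ is the value of $s$ at that point, held constant. The Hessian of $H$ in the momenta is
\begin{equation}\label{hess}
\sA=\diag(I,K_{\eta\eta})+O_1.
\end{equation}
For small $\kappa$ it is positive definite when $\omega\le e^{-1/\kappa}$, by \eqref{freeze}. For larger $\omega$, $H$ is a positive definite quadratic form. Hence for every $\lambda\ge1$,
$$H_\lambda(z,\zeta,y,\eta)=H(z,\zeta,y,\lambda\eta)$$
is the Hamiltonian of a reversible Finsler metric $F_\lambda$.

\vspace{2mm}
\noindent{\bf Step 3} \emph{The curvature.}

Use $y/\lambda$ as fiber coordinates, and call the new momenta $\eta$ again. In \eqref{ric}, the effect is to use $H$ and to multiply each $y$-derivative by $\lambda$. Thus $\sA$ is independent of $\lambda$, while
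$$\sB=\sB_0+\lambda\sB_1,\qquad\sD=\sD_0+\lambda\sD_1,\qquad\sE=\sE_0+\lambda\sE_1+\lambda^2\sE_2.$$
Differentiation along the flow is $X_0+\lambda X_1$, where
$$X_0=H_\zeta\cdot\partial_z-H_z\cdot\partial_\zeta,\qquad X_1=K_\eta\cdot\partial_y-K_y\cdot\partial_\eta.$$
It follows that
$$\Ric_N(F_\lambda)=\mathcal R_0+\lambda\mathcal R_1+\lambda^2\mathcal R_2,$$
where the $\mathcal R_i$ are smooth off the zero section, homogeneous of degree two, and independent of $\lambda$.

Consider $\mathcal R_2$ first. For $\omega\ge e^{-1/\kappa}$, it is exactly the Ricci curvature $\Ric_{Q_{w_0}}(\eta,\eta)>0$ of the fiber. For smaller $\omega$, normalize $|\zeta|=1$. The operator $X_1$ maps $O_j$ to $O_{j+1}$, and
$$\sB_1=\diag(0,K_{\eta y})+O_2,\qquad\sE_2=\diag(0,K_{yy}).$$
Together with \eqref{hess}, this shows that up to an error $O(\omega^3)$ we may compute $\mathcal R_2$ from the fiber blocks alone. By \eqref{freeze}, we may then hold $s$ constant, at the cost of an error $O(\kappa\omega^2)$. After that the last term of \eqref{ric} vanishes, since $\det Q_s=1$ in our coordinates. Hence
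$$\mathcal R_2=\Ric_{Q_s}(\eta,\eta)+O\big((\kappa+\omega)\omega^2\big).$$
Fix $\kappa$ so small that $\mathcal R_2\ge c\omega^2$ for $\omega\le e^{-1/\kappa}$. Then $\mathcal R_2>0$ whenever $\eta\ne0$.

Next suppose that $\omega\le e^{-2/\kappa}$. Here $H$ depends on $(z,\zeta)$ only through $|\zeta|$ and $w$, and these two functions Poisson commute. So $X_0w=0$, and $X_0$ annihilates $K_{\eta\eta}$ and $K_{\eta y}$. Since $X_0$ preserves each class $O_j$, we find
$$X_0\sA,\ X_1\sA,\ \sB_0,\ \sB_1,\ \sD_0,\ \sD_1=O_1,\qquad \tr\sB_0,\ \sE_0,\ \sE_1=O_2,\qquad X_0\tr\sB_1=0.$$
By \eqref{ric}, $|\mathcal R_0|+|\mathcal R_1|\le C\omega^2$. Thus in this region
$$\Ric_N(F_\lambda)\ge(c\lambda^2-C\lambda-C)\omega^2\ge0$$
for large $\lambda$. The set $\{H=1,\ \omega\ge e^{-2/\kappa}\}$, including the covectors with $\zeta=0$, is compact, and $\mathcal R_2>0$ on it. Therefore $\Ric_N(F_\lambda)\ge0$ in all directions when $\lambda$ is large.

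\vspace{2mm}
\noindent{\bf Step 4} \emph{The short loops.}

Embed $(1,6)$ in a circle and let $M=S^1\times W_f$. Using a cutoff in $r$, equal to $1$ near $[2,4]$ and supported in $(\frac32,5)$, interpolate between $H_\lambda$ and a Riemannian Hamiltonian on $M$. Extend the measure in the same way. This gives a closed reversible Finsler measure space of dimension eight.

Choose $p\in\{3\}\times W_f$. Since $H_\lambda\ge\frac12|\zeta|^2$, with equality when $\eta=0$, projection to the base does not increase lengths, and it preserves the lengths of curves with constant $y$. Hence $B^+(p,1)\subset(2,4)\times W_f$, where $\Ric_N\ge0$. Each point of $\{3\}\times W_f$ is reached from $p$ by an arc of length at most $3\alpha=\epsilon/2$ with constant $y$, followed by a path of length $O(1/\lambda)$ in a fiber. For large $\lambda$ we therefore have
$$\{3\}\times W_f\subset B^+(p,\epsilon)\subset B^+(p,1)\subset(2,4)\times W_f.$$
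It follows that the image of \eqref{image} maps onto $\pi_1(W_f)=\Z_q\rtimes\Z$, where the generator of $\Z$ acts with order $q-1$.

A subgroup of $\Z_q\rtimes\Z$ of index $j<q$ contains $\Z_q$, and so equals $\Z_q\rtimes j\Z$. It is nilpotent only if $j\Z$ acts trivially, that is, only if $q-1$ divides $j$. Thus every nilpotent subgroup of $\pi_1(W_f)$ has index at least $q-1$, and the same holds for the image of \eqref{image}.
\end{proof}

\end{document}
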